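\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\gp}{{\rm gp}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\tors}{{\rm tors}}
\newcommand{\ov}{\overline}

\begin{document}
\title{Negative $K$-theory of monoid algebras via graded modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Krishna and Sarwar which
extends Weibel's $K$-dimension conjecture from polynomial algebras to monoid
algebras. The proof works over every Noetherian ring of finite Krull
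dimension. It rests on an elementary fact that we prove here: for a
$\Z$-graded ring $A$, the map $K_i(A_{>0}) \to K_i(A)$ is injective when
$i \le 0$. Neither resolution of singularities nor Gubeladze's theorem is
needed.
\end{abstract}

\maketitle

\section*{Introduction}
A normal affine monoid is obtained from a lattice by imposing finitely many
linear inequalities. The simplest example is the passage from $\Z$ to $\Z_+$.
There, the fundamental theorem of Bass shows that the $K$-groups of the
polynomial algebra embed in those of the Laurent polynomial algebra.
In this paper, we show that in degrees $\le 0$ there is such an embedding each
time a strict linear inequality is imposed. This allows one to deduce vanishing
theorems for monoid algebras directly from the polynomial case.

\subsection{The $K$-dimension theorem for monoid algebras}
Let $R$ be a commutative Noetherian ring of finite Krull dimension $d$.
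Weibel \cite{Weibel} asked whether $K_i(R)$ vanishes for $i < -d$, and whether
it is unchanged by polynomial extensions for $i \le -d$. This was proved for
varieties in characteristic zero by Corti\~nas, Haesemeyer, Schlichting and
Weibel \cite{CHSW}, and in general by Kerz, Strunk and Tamme \cite{KST}.
Krishna and Sarwar \cite[Theorem~0.1]{KS} then extended it to monoid algebras
over quasi-excellent $\Q$-algebras. We shall prove their theorem in the
following form. The terms are recalled in \S~\ref{sec:monoids}.

\begin{thm}\label{thm:main}
Let $R$ be a commutative Noetherian ring of finite Krull dimension $d$, and
let $M$ be a finitely generated, commutative, partially cancellative
torsion-free monoid. Suppose that either
\begin{enumerate}
\item $d \ge 1$, or
\item $M$ is cancellative and semi-normal.
\end{enumerate}
Then $K_i(R) \to K_i(R[M])$ is bijective for $i \le -d$, and
$K_i(R[M]) = 0$ for $i < -d$.
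\end{thm}

Thus $R$ need not be quasi-excellent or contain $\Q$. In particular, the
result holds for algebras over finite fields, as was expected in \cite{KS}.

The only earlier proof known to us is the one in \cite{KS}. Besides classical
lower $K$-theory and the polynomial case \cite[Theorem~B]{KST}, it uses four
tools: the resolution of singularities of Hironaka and Temkin, pro-cdh descent,
the Thomason--Trobaugh spectral sequence, and the theorem of Gubeladze and Swan
\cite{Gub, Swan} on monoid algebras over regular rings. We also quote the
polynomial case, and we do not simplify its proof. But our passage from
polynomials to monoids uses none of the four tools. They are replaced by
Schanuel's lemma and a computation with one $3 \times 3$ matrix.

\begin{remk}
Semi-normality cannot be omitted when $d = 0$, because
${\rm Pic}(k[t^2,t^3]) \cong k$ for a field $k$. The Noetherian hypothesis
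cannot be omitted either, even for the trivial monoid, by the examples of Kelly
\cite{Kelly}.
\end{remk}

\subsection{The positive part of a graded ring}
The new ingredient is the following statement. It involves no monoids and no
finiteness conditions.

\begin{thm}\label{thm:graded}
Let $A = \bigoplus_{n \in \Z} A_n$ be a commutative graded ring, with or
without identity, and let $A_{>0} = \bigoplus_{n > 0} A_n$. Then
$K_i(A_{>0}) \to K_i(A)$ is injective for all $i \le 0$.
\end{thm}

For a Laurent polynomial ring with its usual grading, this is a part of the
fundamental theorem \cite[Chapter~XII]{Bass}. The closest result we know is due
to H\"uttemann \cite{Hut}. His fundamental theorem gives the corresponding
injectivity in non-negative degrees when $A$ is unital and strongly graded. The
rings to which we apply Theorem~\ref{thm:graded} are usually not strongly
graded.

When $R$ is a field, the polynomial case is classical. Our argument then gives
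an elementary proof of Gubeladze's equality $K_0(R[M]) = \Z$ for $M$ as in (2).
It does not give his stronger theorem that projective modules are free. For
normal monoids in characteristic zero, a different proof of this equality,
using cyclic homology and cdh-cohomology, appears in \cite{CHWW}.

\subsection{Outline of the proof}
Let $C \subset \Z^r$ be defined by strict linear inequalities
$\ell_1 > 0, \ldots, \ell_n > 0$. Imposing one more inequality amounts to
taking the positive part of a grading. So Theorem~\ref{thm:graded} embeds
$K_i(R[C])$ into the $K$-group of the half-space $\ell_1 > 0$, which vanishes
for $i \le -d$ by the polynomial case. A general monoid algebra is filtered by
the faces of its cone, and excision reduces the pieces to rings of the form
$R[C]$. This use of faces goes back to Gubeladze (see \cite{Swan, BG} and
\cite[\S~4]{KS}).

We collect the preliminaries in \S~\ref{sec:prelim}. We prove
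Theorem~\ref{thm:graded} in \S~\ref{sec:graded} and Theorem~\ref{thm:main} in
\S~\ref{sec:main}.

\section{Recollection of $K$-theory and monoids}\label{sec:prelim}
In this section, we state the results that we quote and prove two standard
lemmas. All rings and monoids are commutative. A ring need not have an identity
unless it is called unital. Throughout, $R$ is a unital Noetherian ring of
finite Krull dimension $d$.

\subsection{Lower $K$-theory}
For a ring $J$ and $i \le 0$, the group $K_i(J)$ is the kernel of
$K_i(\Z \oplus J) \to K_i(\Z)$, where $\Z \oplus J$ is obtained by adjoining an
identity. For unital rings, this agrees with the usual definition. The
following facts are classical (see \cite[Chapters~IX and XII]{Bass} or
\cite[\S\S~II.2 and III.4]{Kbook}).

\begin{prop}\label{prop:Bass}
Let $A$ be a ring and let $i \le 0$.
\begin{enumerate}
\item
Every ideal $J \subset A$ gives an exact sequence
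\[
K_0(J) \to K_0(A) \to K_0(A/J) \to K_{-1}(J) \to K_{-1}(A) \to \cdots .
\]
If $A \to A/J$ is split by a ring homomorphism, then the inclusion and the
splitting give $K_i(J) \oplus K_i(A/J) \cong K_i(A)$.
\item
If $A$ is nil, that is, if all its elements are nilpotent, then $K_i(A) = 0$.
\item
For unital $A$, there is a natural decomposition
\[
K_i(A[t^{\pm 1}]) \cong K_i(A) \oplus K_{i-1}(A) \oplus K_i(tA[t])^{\oplus 2},
\]
whose first summand comes from the inclusion $A \subset A[t^{\pm 1}]$.
\end{enumerate}
\end{prop}

The only other $K$-theoretic input is the polynomial case.

\begin{thm}[{\cite[Theorem~B]{KST}}]\label{thm:KST}
One has $K_i(R) = 0$ for $i < -d$. The map
$K_i(R) \to K_i(R[t_1, \ldots, t_n])$ is bijective for $i \le -d$ and
$n \ge 0$.
\end{thm}

\begin{lem}\label{lem:Laurent}
Let $H$ be a finitely generated abelian group and let $i \le -d$. Then
$K_i(R[H_\tors]) \to K_i(R[H])$ is bijective, and $K_i(tR[H][t]) = 0$.
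\end{lem}
\begin{proof}
The ring $R[H_\tors]$ is finite and free over $R$, hence Noetherian of
dimension $d$. So we can assume $H = \Z^r$. It suffices to show that
$K_i(R) \to K_i(T)$ is bijective for $T = R[\Z^r][t_1, \ldots, t_n]$, for all
$n \ge 0$ and $i \le -d$. For $r = 0$, this is Theorem~\ref{thm:KST}. If it
holds for $r$, then $K_i(tT[t]) = 0$ and $K_{i-1}(T) \cong K_{i-1}(R) = 0$.
Proposition~\ref{prop:Bass}(3) now gives $K_i(T) \cong K_i(T[t^{\pm 1}])$,
which is the assertion for $r+1$.
\end{proof}

\subsection{Monoids and their algebras}\label{sec:monoids}
We write monoids additively. A monoid $N$ is cancellative if it embeds in its
group completion $\gp(N)$. Such a monoid is torsion-free if $\gp(N)$ is
torsion-free. It is semi-normal if every $g \in \gp(N)$ with $2g, 3g \in N$
lies in $N$. If $C$ is a subset of an abelian group which is closed under
addition, then $R[C]$ denotes its $R$-span in the group algebra. This is a
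ring, possibly without identity.

An ideal of $N$ is a subset $I$, possibly empty, with $I + N \subset I$. A
partially cancellative torsion-free monoid is a quotient $M = N/I$ obtained by
collapsing an ideal $I$ of a cancellative torsion-free monoid $N$. As in
\cite[\S~1.1]{KS}, all these monoids are finitely generated, and the algebra of
$M$ is
\[
R[M] = R[N]/R[I].
\]
For $I = N$, the convention of \cite{KS} is that $R[M] = R$, which leaves
nothing to prove. We therefore assume $I \ne N$, so that $I$ contains no unit
of $N$.

\subsection{Faces of a cancellative monoid}\label{sec:faces}
Let $N$ be a cancellative monoid generated by $x_1, \ldots, x_m$, and let
$G = \gp(N)$. By the Minkowski--Weyl theorem (see \cite[Chapter~1]{BG}), there
are homomorphisms $\ell_1, \ldots, \ell_n \colon G \to \Z$ such that the cone
$\sum_k \R_+ x_k \subset G \otimes \R$ is defined by
$\ell_1 \ge 0, \ldots, \ell_n \ge 0$. For $x \in N$, we set
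$\supp(x) = \{j \mid \ell_j(x) > 0\}$. Then
\begin{equation}\label{eqn:supp}
\supp(x+y) = \supp(x) \cup \supp(y).
\end{equation}
Let $\Sigma$ be the finite set of supports of elements of $N$. For
$\sigma \in \Sigma$, we set
\begin{align*}
F_\sigma &= \{x \in N \mid \supp(x) \subset \sigma\}, \\
N_\sigma &= \{x \in N \mid \supp(x) = \sigma\}, \\
C_\sigma &= \{g \in \gp(F_\sigma) \mid \ell_j(g) > 0
\mbox{ for all } j \in \sigma\}.
\end{align*}
These sets are closed under addition, and $N_\sigma = N \cap C_\sigma$. The
next lemma is well known (compare \cite[Chapter~2]{BG}).

\begin{lem}\label{lem:faces}
Let $\sigma \in \Sigma$.
\begin{enumerate}
\item
There is $c \in N_\sigma$ such that $c + C_\sigma \subset N_\sigma$.
\item
If $g, h \in C_\sigma$, then $kg \in h + C_\sigma$ for all large $k$.
\item
If $\sigma = \emptyset$ or $N$ is semi-normal, then $N_\sigma = C_\sigma$.
\end{enumerate}
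In particular, $N_\emptyset$ is the group $U(N)$ of units of $N$.
\end{lem}
\begin{proof}
Let $D$ be the finite set of elements of $\gp(F_\sigma)$ whose image in
$G \otimes \R$ lies in the bounded set $\sum_k [0,1]x_k$. Each element of $D$
is a difference of elements of $F_\sigma$. Hence $c + D \subset F_\sigma$ for
some $c \in F_\sigma$. After adding an element of $N_\sigma$ to $c$, we can
assume $c \in N_\sigma$.

Let $g \in C_\sigma$. All $\ell_j(g)$ are non-negative, so
$g = \sum_k \lambda_k x_k$ in $G \otimes \R$ with $\lambda_k \ge 0$. Since
$\ell_j(g) = 0$ for $j \notin \sigma$, we have $\lambda_k = 0$ unless
$x_k \in F_\sigma$. Therefore $f = \sum_k \lfloor \lambda_k \rfloor x_k$ lies
in $F_\sigma$, and $g - f \in D$. It follows that
$c + g \in F_\sigma \cap C_\sigma = N_\sigma$. This proves (1).

Part (2) holds because $\ell_j(kg - h) > 0$ for $j \in \sigma$ and large $k$.

If $\sigma = \emptyset$, then $C_\sigma$ is a group, and (1) gives
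$C_\sigma = c + C_\sigma \subset N_\sigma$. As units have empty support, this
also shows $N_\emptyset = U(N)$. Suppose finally that $N$ is semi-normal and
that $g \in C_\sigma \setminus N$. By (1) and (2), there is a largest $k \ge 1$
with $kg \notin N$. Then $2kg, 3kg \in N$, a contradiction.
\end{proof}

\section{$K$-theory of the positive part}\label{sec:graded}
Our goal in this section is to prove Theorem~\ref{thm:graded}. We shall turn a
projective module over $A_{\ge 0}$ into a graded module over $A[t]$. A
classical argument then gives a stable isomorphism, in which the stabilizing
free module has generators in various degrees. The main point is that these
generators can be moved to degree zero.

\subsection{A graded Horrocks lemma}
Let $A$ be a unital $\Z$-graded ring. We grade
\[
S = A[t] \quad \mbox{by} \quad \deg(t) = -1,
\]
keeping the given grading on $A$. All maps of graded modules preserve degrees.
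For a graded module $X$, we define $X(n)$ by $X(n)_k = X_{n+k}$. Thus the maps
$S(m) \to S(n)$ are the multiplications by elements of $S_{n-m}$.

Let $\sP(S)$ be the category of graded direct summands of the modules
$S(n_1) \oplus \cdots \oplus S(n_m)$, and let $K_0^\gr(S)$ be its Grothendieck
group. We define $\sP(A)$ and $K_0^\gr(A)$ likewise. For $X \in \sP(S)$, we
write $\ov{X} = X/tX \in \sP(A)$.

The next lemma is a stable graded version of Horrocks' theorem
\cite{Horrocks}. Its proof is the usual one by the characteristic sequence
(see \cite[Chapter~XII]{Bass}). The use of graded $A[t]$-modules to study $A$
is also classical (compare \cite{VdB}).

\begin{lem}\label{lem:Horrocks}
Let $X, Y \in \sP(S)$. If $X[t^{-1}] \cong Y[t^{-1}]$ and
$\ov{X} \cong \ov{Y}$, then $[X] = [Y]$ in $K_0^\gr(S)$.
\end{lem}
\begin{proof}
Let $E$ be the image of the base change map $K_0^\gr(A) \to K_0^\gr(S)$.
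Reduction modulo $t$ is injective on $E$ and kills $[Y] - [X]$. So it suffices
to show that $[Y] - [X] \in E$.

We regard $X$ and $Y$ as submodules of $V = X[t^{-1}] \cong Y[t^{-1}]$. Choose
$m \ge 0$ such that $Z = t^m X$ lies in $Y$. Then $Z \cong X(m)$ belongs to
$\sP(S)$, and $Z[t^{-1}] = V$. We shall show that $[Y] - [Z] \in E$. The same
argument applies with $X$ in place of $Y$, and this will finish the proof.

The module $Q = Y/Z$ is finitely generated over $S$ and killed by a power of
$t$. Hence it is finitely generated over $A$. The inclusion
$Z \subset Z[t^{-1}]$ has a graded $A$-linear retraction, since this is true
for each $S(n)$ and passes to sums and summands. Restricting the retraction to
$Y$, we see that $Q$ is a direct summand of $Y$ over $A$. As
$S = \bigoplus_{k \ge 0} At^k$ is graded free over $A$, we get $Q \in \sP(A)$.

Consider now the characteristic sequence of graded $S$-modules
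\[
0 \to Q(1) \otimes_A S \xrightarrow{\,1 \otimes t - t \otimes 1\,}
Q \otimes_A S \to Q \to 0.
\]
It is exact: the first map is injective by inspection of the highest power of
$t$, and its cokernel is $Q \otimes_S S = Q$. We compare it with
$0 \to Z \to Y \to Q \to 0$. Schanuel's lemma gives
\[
Y \oplus (Q(1) \otimes_A S) \cong Z \oplus (Q \otimes_A S).
\]
Hence $[Y] - [Z] \in E$.
\end{proof}

\subsection{Removal of the shifts}
We shall use the following form of the familiar matrix trick which exchanges
$1 - uv$ and $1 - vu$.

\begin{lem}\label{lem:exchange}
Let $v \colon F \to F'$ and $u \colon F' \to F$ be maps in an additive
category. Suppose that there is an isomorphism of the form
\[
\alpha = \begin{pmatrix} p & q \\ r & 1 - uv \end{pmatrix} \colon
Y \oplus F \to X \oplus F.
\]
Then $Y \oplus F' \cong X \oplus F'$.
\end{lem}
\begin{proof}
Consider the map
\[
\beta = \begin{pmatrix} p & q & 0 \\ r & 1 & u \\ 0 & v & 1 \end{pmatrix}
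\colon Y \oplus F \oplus F' \to X \oplus F \oplus F'.
\]
Clearing the third row and column by elementary operations turns $\beta$ into
$\alpha \oplus 1_{F'}$. So $\beta$ is invertible. Clearing the second row and
column instead turns $\beta$ into the direct sum of $1_F$ and
\[
\begin{pmatrix} p - qr & -qu \\ -vr & 1 - vu \end{pmatrix} \colon
Y \oplus F' \to X \oplus F'.
\]
This last map is therefore invertible.
\end{proof}

\begin{lem}\label{lem:shift}
Let $X \in \sP(S)$ and $Y = \ov{X} \otimes_A S$. If $[X] = [Y]$ in
$K_0^\gr(S)$, then $X \oplus S^m \cong Y \oplus S^m$ for some $m \ge 0$.
\end{lem}
\begin{proof}
There is an isomorphism $\alpha \colon Y \oplus L \to X \oplus L$ with
$L = S(n_1) \oplus \cdots \oplus S(n_m)$. We choose one for which
$\sum_k |n_k|$ is minimal. Both sides reduce modulo $t$ to
$W = \ov{X} \oplus \ov{L}$, so $\ov{\alpha}$ is an automorphism of $W$. Since
$Y \oplus L = W \otimes_A S$, we can replace $\alpha$ by
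$\alpha \circ (\ov{\alpha}^{\,-1} \otimes 1)$ and assume that
$\ov{\alpha} = 1$.

Suppose that some $n = n_k$ is non-zero, and write $L = L' \oplus S(n)$. The
entry $S(n) \to S(n)$ of $\alpha$ is congruent to $1$ modulo $t$. So it equals
$1 - ta$ for some $a \in S_1$. Multiplication by $ta$ has the two
factorizations
\[
S(n) \xrightarrow{\ t\ } S(n-1) \xrightarrow{\ a\ } S(n)
\quad \mbox{and} \quad
S(n) \xrightarrow{\ a\ } S(n+1) \xrightarrow{\ t\ } S(n).
\]
In particular, it factors through $S(n')$ with $|n'| = |n| - 1$.
Lemma~\ref{lem:exchange} gives
$Y \oplus L' \oplus S(n') \cong X \oplus L' \oplus S(n')$, contrary to
minimality. Hence $L = S^m$.
\end{proof}

\subsection{The final step for Theorem~\ref{thm:graded}}
We now combine the two arguments and pass to degree zero.

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Adjoining an identity in degree zero does not change $A_{>0}$. So we can assume
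that $A$ is unital. Let $B = A_0 \oplus A_{>0}$. By
Proposition~\ref{prop:Bass}(1), we must show that the map
\begin{equation}\label{eqn:inj}
K_i(B) \to K_i(A_0) \oplus K_i(A),
\end{equation}
induced by the projection and the inclusion, is injective. By
Proposition~\ref{prop:Bass}(3), this map for $(A, i-1)$ is a direct summand of
the same map for $(A[s^{\pm 1}], i)$, where $\deg(s) = 0$. We can therefore
assume $i = 0$.

Let $\xi = [P] - [B^n]$ lie in the kernel of \eqref{eqn:inj}, where $P$ is
finitely generated and projective. Set $P_0 = P \otimes_B A_0$ and
$P' = P_0 \otimes_{A_0} B$. Since $\xi$ vanishes in $K_0(A_0)$, we have
$\xi = [P] - [P']$. Since it also vanishes in $K_0(A)$, we can add a free
module to $P$, and hence to $P'$, so that
\begin{equation}\label{eqn:iso}
P \otimes_B A \cong P' \otimes_B A.
\end{equation}

Define a ring homomorphism $\theta \colon A \to S[t^{-1}]$ by
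$\theta(a) = at^k$ for $a \in A_k$, as in the Swan--Weibel homotopy trick. It
takes values in degree zero and restricts to an isomorphism $B \cong S_0$.
Using this isomorphism, we form
\[
X = P \otimes_B S \quad \mbox{and} \quad Y = P' \otimes_B S.
\]
These are objects of $\sP(S)$ whose degree zero parts are $P$ and $P'$. Base
change of \eqref{eqn:iso} along $\theta$ gives a graded isomorphism
$X[t^{-1}] \cong Y[t^{-1}]$.

The composite $B \xrightarrow{\theta} S \to S/tS = A$ is the projection onto
$A_0$ followed by the inclusion. Hence $\ov{X} = P_0 \otimes_{A_0} A$ and
$Y = P_0 \otimes_{A_0} S = \ov{X} \otimes_A S$. In particular,
$\ov{Y} = \ov{X}$. Lemmas~\ref{lem:Horrocks} and \ref{lem:shift} now give
$X \oplus S^m \cong Y \oplus S^m$. In degree zero, this reads
$P \oplus B^m \cong P' \oplus B^m$. Thus $\xi = 0$.
\end{proof}

\section{The $K$-dimension theorem for monoid algebras}\label{sec:main}
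In this section, we deduce Theorem~\ref{thm:main} from
Theorem~\ref{thm:graded}. We first treat open cones and then pass to general
monoids.

\subsection{The case of open cones}
The following is our only use of Theorem~\ref{thm:graded}.

\begin{prop}\label{prop:cone}
Let $G$ be a finitely generated abelian group, and let
$\ell_1, \ldots, \ell_n \colon G \to \Z$ be homomorphisms with $n \ge 1$. Let
$C = \{g \in G \mid \ell_j(g) > 0 \mbox{ for all } j\}$. Then $K_i(R[C]) = 0$
for $i \le -d$.
\end{prop}
\begin{proof}
We can assume $C \ne \emptyset$, and we use induction on $n$. If $n = 1$, then
$G = H \oplus \Z g$ with $H = \ker(\ell_1)$ and $\ell_1(g) > 0$. So
$R[C] \cong tR[H][t]$, and Lemma~\ref{lem:Laurent} applies.

If $n \ge 2$, let $C'$ be defined by the first $n-1$ inequalities. Then
$\ell_n$ defines a $\Z$-grading of $R[C']$ whose positive part is $R[C]$. By
Theorem~\ref{thm:graded}, the group $K_i(R[C])$ embeds in $K_i(R[C']) = 0$.
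\end{proof}

\subsection{The main result}
It costs nothing to allow torsion in the next statement.

\begin{thm}\label{thm:general}
Let $N$ be a finitely generated cancellative monoid, let $I \ne N$ be an ideal,
and let $i \le -d$. Suppose that $i < 0$ or that $N$ is semi-normal. Then
\[
K_i(R[U(N)]) \to K_i(R[N]/R[I])
\]
is an isomorphism.
\end{thm}
\begin{proof}
We use the notation of \S~\ref{sec:faces}. List the elements of $\Sigma$ as
$\sigma_0 = \emptyset, \sigma_1, \ldots, \sigma_s$ in order of non-decreasing
cardinality. Let $\fa_k \subset R[N]/R[I]$ be the $R$-span of the image of
$\bigcup_{l \ge k} N_{\sigma_l}$. This is an ideal by \eqref{eqn:supp}. We have
$\fa_{s+1} = 0$ and $R[N]/R[I] = R[U(N)] \oplus \fa_1$. Moreover, the ring
$\fa_k/\fa_{k+1}$ is isomorphic to $J_{\sigma_k}$, where
\[
J_\sigma = R[N_\sigma]/R[N_\sigma \cap I].
\]
By Proposition~\ref{prop:Bass}(1), it suffices to show that $K_i(\fa_1) = 0$.
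By the same proposition and descending induction on $k$, this follows once
$K_i(J_\sigma) = 0$ for every non-empty $\sigma \in \Sigma$. We fix such a
$\sigma$ and choose $c$ as in Lemma~\ref{lem:faces}(1).

Suppose first that there is an element $y \in N_\sigma \cap I$. By
Lemma~\ref{lem:faces}(2), every element of $N_\sigma$ has a multiple in
$y + c + C_\sigma \subset y + N_\sigma \subset I$. So $J_\sigma$ is nil, and
$K_i(J_\sigma) = 0$.

Otherwise, $J_\sigma = R[N_\sigma]$. We know that $K_i(R[C_\sigma]) = 0$ by
Proposition~\ref{prop:cone}. If $N$ is semi-normal, then $N_\sigma = C_\sigma$
by Lemma~\ref{lem:faces}(3), and we are done. If $i < 0$, consider
$\fc = R[c + C_\sigma]$. It is an ideal of both $R[N_\sigma]$ and
$R[C_\sigma]$, and both quotients are nil by Lemma~\ref{lem:faces}(2). Since
$i + 1 \le 0$, the groups $K_{i+1}$ and $K_i$ of these quotients vanish. The
exact sequence of Proposition~\ref{prop:Bass}(1) gives
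\[
K_i(R[N_\sigma]) \cong K_i(\fc) \cong K_i(R[C_\sigma]) = 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $M = N/I$ as in \S~\ref{sec:monoids}, and let $i \le -d$. In case (1), we
have $i < 0$. In case (2), the ideal $I$ is empty, because a non-trivial
cancellative monoid has no absorbing element. So $N = M$ is semi-normal. In
both cases, Theorem~\ref{thm:general} gives $K_i(R[U(N)]) \cong K_i(R[M])$.

Since $U(N)$ is finitely generated and torsion-free, Lemma~\ref{lem:Laurent}
gives $K_i(R) \cong K_i(R[U(N)])$. This proves the first assertion. The second
follows from it and Theorem~\ref{thm:KST}.
\end{proof}

\begin{remk}
Let $N$ be a finitely generated cancellative monoid, possibly with torsion. For
$i < -d$, Theorem~\ref{thm:general}, Lemma~\ref{lem:Laurent} and
Theorem~\ref{thm:KST} give $K_i(R[N]) \cong K_i(R[U(N)_\tors]) = 0$. This
answers \cite[Question~0.9]{KS} affirmatively for affine schemes.
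\end{remk}

\end{document}
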